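# Join-meet ideals of modular lattices: hardness, counterexamples and universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is coNP-hard to decide whether the join-meet ideal of a finite modular lattice is radical. We also show that radicality cannot be tested in bounded degree or by finitely many forbidden intervals. We then disprove both conjectures of Hibi and Navarra on unmixed join-meet ideals: a join-meet ring can be Gorenstein and non-reduced, and it can be equidimensional with an embedded prime. Finally, all monomial and all toric singularities arise from planar modular lattices.

## 1. Introduction

Let $L$ be a finite lattice and $K$ a field. The *join-meet ideal* and the *join-meet ring* of $L$ are
$$I_L=(x_ax_b-x_{a\wedge b}x_{a\vee b}:a,b\in L),\qquad K[L]=K[x_a:a\in L]/I_L .$$
A nonempty set $W\subseteq L$ is *closed* if, for incomparable $a,b$, we have $a,b\in W$ exactly when $a\wedge b,a\vee b\in W$. Intervals are closed, and so are the supports of nonzero points of $V(I_L)$. A *diamond* is an interval of length two with at least three atoms.

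### Previous results

For distributive $L$, Hibi [H] proved that $K[L]$ is a normal Cohen–Macaulay domain of dimension $1+\operatorname{rank}L$. Ene and Hibi [EH] began the study of modular lattices. They found radical and non-radical examples and raised the problem of characterizing radicality. See also [DEH, O].

The strongest results so far are due to Hibi and Navarra, and concern modular lattices with exactly one diamond. For such lattices:

- $I_L$ is radical if and only if each atom of the diamond has a complement in a certain explicit interval [HN1, Theorem B].
- Equidimensionality, unmixedness and the Cohen–Macaulay property are equivalent, and they imply radicality ([HN1, Corollary C], [HN2, Theorem A]).
- The *toric component*, the closure of the locus of $V(I_L)$ where no variable vanishes, is normal and Cohen–Macaulay [HN2, Proposition 6.1].

For every modular $L$, the toric component is an irreducible component of dimension $1+\kappa(L)$, where $\kappa(L)$ is the number of projectivity classes of prime intervals [HN1, Proposition 3.2]. Hibi and Navarra leave the general radicality problem open, and make two conjectures for all finite modular lattices [HN1, Section 8].

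**Conjecture 1.** The following are equivalent:

- (a) $I_L$ is unmixed;
- (b) all minimal primes of $I_L$ have the same height;
- (c) every maximal closed distributive sublattice containing an atom of a diamond has rank $\kappa(L)$.

**Conjecture 2.** If $I_L$ is unmixed, then it is radical.

### New results

All three theorems hold over every field.

**Theorem A.**

1. From a 3-CNF formula one can construct in polynomial time a finite modular lattice $L$, given by its full order relation, such that $I_L$ is radical if and only if the formula is unsatisfiable. Thus radicality is coNP-hard.
2. For every $d$ there is a finite modular lattice $L$ such that $I_L\ne\sqrt{I_L}$, but the two ideals agree in all degrees less than $d$.

The one-diamond criterion can be checked in polynomial time. By (1), no such criterion exists for all modular lattices unless $\mathrm P=\mathrm{NP}$. Since $K[W]$ is a graded subring of $K[L]$ for closed $W$, part (2) shows unconditionally that no finite list of forbidden intervals or closed sublattices characterizes radicality.

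**Theorem B.** There are modular lattices $L_1,L_2$, each with 24 elements, such that:

1. $K[L_1]$ is Gorenstein and not reduced;
2. $L_2$ satisfies (b) and (c), but $I_{L_2}$ has an embedded prime.

Hence both conjectures are false.

**Theorem C.** Let $\mathbf u_i,\mathbf v_i\in\mathbb N^d$, not both zero, for $1\le i\le r$, and consider the scheme
$$\mathcal Y=\{y^{\mathbf u_i}=\lambda_iy^{\mathbf v_i}:1\le i\le r\}\subseteq\mathbb A^d_y\times(\mathbb G_m^r)_\lambda .$$
There is a planar modular lattice $L$ such that the product of $\mathcal Y$ with a torus is an open subscheme of $\operatorname{Spec}K[L]$.

In particular, up to a smooth factor, every scheme defined by a monomial ideal is open in some such $\operatorname{Spec}K[L]$. Likewise every affine toric variety, normal or not, is open in some such toric component.

Theorem C is a binomial analogue of Vakil's "Murphy's law" [V]. We do not determine the complexity of unmixedness.

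The main difficulty in Theorem A is to prove radicality for unsatisfiable formulas. Squarefree initial ideals are unavailable [EH, Theorem 1.3], and we use a descent argument instead (Proposition 3.3). Sections 5 and 6 can be read independently of Sections 3 and 4.

## 2. Monomials and moves

We use the language of moves, as in [DES, HN1]. Let $L$ be modular. The *members* of a monomial $x_{a_1}\cdots x_{a_N}$ are $a_1,\dots,a_N$, counted with multiplicity. A *move* replaces two incomparable members by their meet and join, or does the reverse. Write $\mu\sim\nu$ if $\mu$ and $\nu$ are connected by moves. The equivalence classes form a basis of $K[L]$.

Two pairs with the same meet and join are equivalent. Moves preserve the degree, the meet of all members and the join of all members.

Passing from an incomparable pair to its meet and join increases the sum of the squared ranks. Hence every monomial can be *sorted* into a multichain, within the sublattice generated by its members.

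The next lemma is standard (compare [G, §9]).

**Lemma 2.1.** The nilradical of $K[L]$ is contained in the span of the differences $\mu-\nu$ such that $\mu^r\sim\nu^r$ for some $r\ge1$.

*Proof.* Identifying all such pairs gives a monoid $M$ in which $m^r=n^r$ implies $m=n$. We must show that $K[M]$ is reduced.

For $m\in M$, let $F_m$ be the monoid of divisors of powers of $m$, and let $G_m$ be its group of fractions. If $a^rc=b^rc$, then $(ac)^r=(bc)^r$, so $ac=bc$. Hence $G_m$ is torsion-free and $K[G_m]$ is a domain.

Suppose that $F_n=F_m$ and that $m=n$ in $G_m$. Then $m^{r+1}=m^rn$ and $n^{r+1}=n^rm$ for large $r$. So $m^{2r}=m^rn^r=n^{2r}$, and $m=n$ in $M$.

Given $0\ne g\in K[M]$, choose $m$ in its support with $F_m$ minimal. By the preceding paragraph, the homomorphism $K[M]\to K[G_m]$ that kills $M\setminus F_m$ does not kill $g$. So $g$ is not nilpotent. ∎

## 3. Lattices of invariant subspaces

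Let $\Pi$ be a finite poset partitioned into antichains, called *blocks*. Regard $\Pi$ as a basis of an $\mathbb F_2$-vector space, and let $V_\alpha$ be the span of the block $\alpha$. A subspace *touches* $k\in\Pi$ if one of its vectors has nonzero $k$-coordinate.

Let $L(\Pi)$ be the set of subspaces $a=\bigoplus_\alpha a_\alpha$, with $a_\alpha\subseteq V_\alpha$, such that
$$a\text{ touches }k\ \text{ and }\ h<k\quad\Longrightarrow\quad h\in a .$$
These are the subspaces invariant under the block projections and under the rank-one maps $k\mapsto h$ for $h<k$. So $L(\Pi)$ is a modular lattice. Orthogonal complementation identifies its dual with $L(\Pi^{\mathrm{op}})$.

Call $a$ *plain at* $\alpha$ if $a_\alpha$ is spanned by a subset of $\alpha$. In that case we say that $h\in\alpha$ *can be deleted from* $a$, or *can be adjoined to* $a$, if the operation changes $a$ into another element of $L(\Pi)$.

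For a monomial $\mu$, let $\phi_\mu(h)$ be the number of members containing $h$. The function $\phi_\mu$ is order-reversing.

**Lemma 3.1 (transfer).** Let $\Pi=\Pi_1\sqcup\Pi_2$, with no order relations between the two parts. Let $e\in\Pi_1$ and $f\in\Pi_2$ lie in the same block $\alpha$. Suppose that each member of $\mu$ is plain at $\alpha$ and is a direct sum of subspaces of $\langle\Pi_1\rangle$ and $\langle\Pi_2\rangle$.

Suppose that $e$ can be deleted from a member and that $f$ can be adjoined to a member, and let $\nu$ be the result of doing both. If $\phi_\mu$ and $\phi_\nu$ lie strictly between $0$ and $\deg\mu$ at both $e$ and $f$, then $\mu\sim\nu$.

*Proof.* Exchanging the second summands of two members preserves their meet and join. So we may permute the second summands freely. By the inequalities, we can arrange three members as follows:

- a member $a\oplus\langle e\rangle$, on which both operations are performed;
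- a member $b$ containing $f$ but not $e$;
- a member $c$ containing $e$ but not $f$.

The subspace $a\oplus\langle e+f\rangle$ lies in $L(\Pi)$. Its meet and join with $b$ are those of $a\oplus\langle e\rangle$. Its meet and join with $c$ are those of $a\oplus\langle f\rangle$. So we may replace $a\oplus\langle e\rangle$ by $a\oplus\langle f\rangle$, and then undo the permutation. ∎

**Lemma 3.2 (freezing).** Let $\Gamma$ be a set of two-element blocks, and let $F$ be a set of pairs $h<k$ of elements of these blocks. Suppose that for each block in $\Gamma$ and each ordering $(e,f)$ of it, $F$ contains a pair of the form $h<e$ or of the form $f<k$.

Let $W$ be the set of $a\in L(\Pi)$ that are plain at all blocks of $\Gamma$ and satisfy $h\in a\Leftrightarrow k\in a$ for all pairs in $F$. If all members of $\mu$ lie in $W$ and $\mu\sim\nu$, then all members of $\nu$ lie in $W$, and $\phi_\mu=\phi_\nu$ on the blocks of $\Gamma$.

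*Proof.* Clearly $W$ is a sublattice. Suppose that $a\wedge b,a\vee b\in W$. We show that $a,b\in W$.

Assume that $a$ is not plain at some $\alpha\in\Gamma$. Then $a_\alpha$ is the diagonal line and $b_\alpha$ is a complement of it. So $b_\alpha=\langle e\rangle$ for some ordering $(e,f)$ of $\alpha$. If $F$ contains $h<e$, then $a\wedge b$ contains $h$ but not $e$. If $F$ contains $f<k$, then neither $a$ nor $b$ touches $k$, so $a\vee b$ contains $f$ but not $k$. Both are impossible.

Thus $a$ and $b$ are plain on $\Gamma$. For such subspaces and for $h$ in a block of $\Gamma$, the indicators satisfy
$$[h\in a]+[h\in b]=[h\in a\wedge b]+[h\in a\vee b].$$
Since $[h\in\cdot\,]-[k\in\cdot\,]\ge0$ for $h<k$, it follows that $a,b\in W$. The same identity shows that moves inside $W$ preserve the counts. ∎

Call $\Pi$ *admissible* if it is a disjoint union of posets $X,Z,Y_1,\dots,Y_m$ such that:

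- each block meets each of these parts at most once;
- each block meeting both $X$ and $Z$, called a *grid block*, has exactly two elements;
- the elements of grid blocks form a chain in $X$ and a chain in $Z$.

**Proposition 3.3 (descent).** Let $\Pi$ be admissible. Suppose that $\mu^r\sim\nu^r$ but $\mu\not\sim\nu$. Suppose also that the meet $u$ and the join $w$ of the members of $\mu$ are plain at all non-grid blocks.

Then we can replace $\mu$ and $\nu$ by equivalent monomials so that $\delta=\phi_\nu-\phi_\mu$ has the following properties.

1. $\delta$ sums to zero on each block.
2. There are distinct blocks $\alpha_i$, indexed by $i\in\mathbb Z/n$, and elements $h_i\in\alpha_i$, $k_i\in\alpha_{i+1}$ with $\phi_\mu(h_i)=\phi_\mu(k_i)$. For each $i$, either $h_i\lessdot k_i$ and $\delta<0$ on both elements, or $k_i\lessdot h_i$ and $\delta>0$ on both.
3. Some $\alpha_i$ has at least three elements.

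*Proof.* The monomials $\mu$ and $\nu$ have the same degree $N\ge2$ and the same $u$ and $w$. For each block $\alpha$, they also have the same sum of $\dim a_\alpha$ over their members.

**Step 1: making all members plain at non-grid blocks.** After sorting, $u$ and $w$ are members. Both split as direct sums along $\Pi=Y_i\sqcup(\Pi\setminus Y_i)$. Exchange their $Y_i$-summands to get $c,d$ with $c\wedge d=u$ and $c\vee d=w$. For any other member $a$,
$$x_ux_wx_a\sim x_cx_dx_a\sim x_{a\wedge c}\,x_{(a\vee c)\wedge d}\,x_w\sim x_ux_wx_{a'},\qquad a'=(a\wedge c)\vee((a\vee c)\wedge d).$$
The subspace $a'$ splits along $Y_i$, and also along any $Y_j$ along which $a$ splits. Repeating this, we make all members split along all $Y_i$. They are then plain at all non-grid blocks.

**Step 2: grid blocks.** Call $a$ *locked at* the grid block $\alpha=\{e,f\}$ if $a_\alpha=\langle e+f\rangle$. Such an $a$ contains everything below $e$ or $f$, and touches nothing above either. So its components at the other grid blocks are plain and are determined by $\alpha$.

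Let $a\mapsto\bar a$ be the projection to the grid components. It is a lattice homomorphism onto a lattice $\bar L$. All elements locked at $\alpha$ have the same image $z_\alpha$. Looking at the $\alpha$-component shows that $z_\alpha$ is neither the meet nor the join of an incomparable pair. Moreover, $a_\alpha=0$ implies $\bar a<z_\alpha$, and $a_\alpha=V_\alpha$ implies $\bar a>z_\alpha$.

Call a monomial *prepared* if its members are plain at all non-grid blocks and it has the fewest locked members among the equivalent monomials with this property. Take $\mu$ and $\nu$ prepared.

Suppose that a member $a$ of $\mu$ is locked at $\alpha=\{e,f\}$. Then no member $b$ has $b_\alpha=\langle f\rangle$. Otherwise, changing $a_\alpha$ to $\langle e\rangle$ would unlock $a$ and preserve its meet and join with $b$. Likewise no member has component $\langle e\rangle$. Also, no two unlocked members have $\alpha$-components $0$ and $V_\alpha$, since exchanging their $Z$-summands would produce one of the excluded components.

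Let $p$ and $q$ be the meet and join of the images of the unlocked members; if there are none, read $[p,q]$ as empty. We have shown that the images of the locked members form a chain $C$, each element of which is less than $p$ or greater than $q$.

A move in $\bar L$ on a monomial supported in $C\cup[p,q]$ involves only elements of $[p,q]$. Since $\mu^r\sim\nu^r$, the image of $\nu$ is therefore supported in $C\cup[p,q]$, with the same multiplicities on $C$. By symmetry we obtain:

> $(*)$ The monomials $\mu$ and $\nu$ have the same $p$ and $q$, and the same number of members locked at each block.

Call a block locked if this number is positive. At a locked block, all components lie in the chain $0\subset\langle e+f\rangle\subset V_\alpha$. At every other block, all members are plain. So sorting preserves preparedness and the functions $\phi$.

**Step 3: descent.** Choose prepared representatives minimizing $\sum_h|\delta(h)|$. Sort them as $a_1\le\dots\le a_N$ and $b_1\le\dots\le b_N$. By $(*)$ and the equality of the dimension sums, $a_i$ and $b_i$ agree at every locked block, and (1) holds. Also $\delta\neq0$, since $\mu\ne\nu$.

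Suppose that $\delta(h)<0$, and let $a_i$ be the first member containing $h$. Then $h\notin b_i$. If $h$ cannot be deleted from $a_i$, then $a_i$ touches some $k\gtrdot h$, which $b_i$ does not touch. So the block of $k$ is not locked, $\phi_\mu(k)=\phi_\mu(h)$, and $\delta(k)<0$.

Suppose that $\delta(h)>0$, and let $a_j$ be the last member not containing $h$. Then $h\in b_j$. If $h$ cannot be adjoined to $a_j$, then some $k\lessdot h$ lies in $b_j$ but not in $a_j$. So $\phi_\mu(k)=\phi_\mu(h)$ and $\delta(k)>0$.

In either situation we say that $h$ *waits for* $k$.

We claim that every block $\alpha$ on which $\delta\ne0$ has a waiting element. Otherwise choose $e,f\in\alpha$ with $\delta(e)<0<\delta(f)$. Delete $e$ and adjoin $f$ as above. This decreases $\sum|\delta|$ and leaves the number of locked members unchanged. So we have a contradiction once we know that Lemma 3.1 applies.

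- If $\alpha$ is not a grid block, one of $e,f$ lies in some $Y_i$, and all members split along $Y_i$. Since $u$ and $w$ are common to both monomials, $\phi_\mu(e)$ equals $0$, or $N$, exactly when $\phi_\nu(e)$ does. As the two values differ, both lie strictly between $0$ and $N$. The same holds for $f$. This gives the required inequalities.
- If $\alpha$ is a grid block, apply the lemma to the product of the unlocked members, which are plain everywhere. The members being changed are among them: by the chain condition, a plain grid element can be neither deleted from nor adjoined to a locked member. The inequalities follow as before, using $(*)$ and $p,q$ in place of $u,w$.

This proves the claim. Choose one waiting element in each such block and follow the waiting relation. We reach a cycle of blocks, which gives (2).

**Step 4: proof of (3).** Suppose that every $\alpha_i$ has two elements. Write $\alpha_i=\{e,f\}$ with $\delta(e)<0<\delta(f)$. The pair $\{h_{i-1},k_{i-1}\}$ has the form $h<e$ or $f<k$. The pair $\{h_i,k_i\}$ has the form $h<f$ or $e<k$. So these pairs satisfy the hypothesis of Lemma 3.2.

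All members of $\mu$ lie in the corresponding set $W$, because $\phi_\mu(h_i)=\phi_\mu(k_i)$. Applying the lemma to $\mu^r\sim\nu^r$ gives $\delta=0$ on the $\alpha_i$, a contradiction. ∎

For example, Proposition 3.3 and Lemma 2.1 show that $I_L$ is radical whenever $L$ is obtained from a product of two chains by adding one atom to each of a set of squares, no two in the same row or column. This includes the radical family of [EH, Section 3].

## 4. Proof of Theorem A

### 4.1. A path problem

We use a version of the classical reductions to paths avoiding forbidden pairs or transitions [GMO, S].

Given a formula, build a directed graph from a source $s$ to a sink $t$ by joining the following pieces in series by arcs:

- for each variable, two parallel paths, labelled true and false;
- for each clause, parallel paths indexed by its literals.

Make all branchings and mergers binary. For each occurrence of a literal, take a fresh interior vertex on its clause path and a fresh interior vertex on the variable path that makes it false. Identify these two vertices, and call the result a *crossing*.

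Subdivide every arc into three. Colour the new arcs red and blue so that:

- at each old vertex, the incoming arcs have distinct colours, and so do the outgoing arcs;
- at a crossing, the variable path enters red and leaves blue, while the clause path enters blue and leaves red;
- the arcs at $s$ and $t$ are blue;
- each subdivided arc receives both colours.

Each colour class is then a disjoint union of directed paths, each containing at most one old vertex.

Call a directed path from $s$ to $t$ *legal* if it repeats no vertex and changes colour at every crossing it visits. Such a path chooses a truth assignment and one literal in each clause. It avoids repeating a crossing exactly when all the chosen literals are true. Hence **a legal path exists if and only if the formula is satisfiable.**

### 4.2. The lattice

Add two vertices $S,T$, red arcs $t\to T$ and $S\to s$, and a blue arc $T\to S$. For each vertex $v$, create a block $\{v',v''\}$. Give the block of $S$ a third element $S^*$. Define
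$$\Pi=X\sqcup Z\sqcup\{S''<T''\}\sqcup\{S^*\}$$
as follows.

To form $X$, list the maximal red paths one after another, including those with a single vertex. Put $t\to T$ before $S\to s$. Order the elements $v'$ in a chain according to this list, increasing along arcs. Insert a new *spacer* element between consecutive paths.

Form $Z$ in the same way from the elements $v''$ and the maximal blue paths other than $T\to S$, but decreasing along arcs.

Finally, for each crossing $v$, with $h\lessdot v'\lessdot k$, add a *bypass* element $g$ with $h\lessdot g\lessdot k$. Do the same at $v''$. Spacers and bypass elements are singleton blocks.

The poset $\Pi$ is admissible, and its grid blocks are those of the vertices other than $S$ and $T$. The covers between elements of non-singleton blocks are exactly
$$v_1'\lessdot v_2'\ \text{ for red arcs }v_1\to v_2,\qquad v_2''\lessdot v_1''\ \text{ for blue arcs }v_1\to v_2. \tag{4.1}$$
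We also have
$$T'<S',\qquad S''<T''. \tag{4.2}$$

Put $L=L(\Pi)$. An element of $L$ is determined by the order ideal of basis vectors it contains, its components at $S$ and $T$, and the block at which it is locked, if any. The posets $X$ and $Z$ each have $O(|\Pi|)$ order ideals. So $|L|=O(|\Pi|^3)$, and $L$ can be constructed in polynomial time.

### 4.3. A legal path gives a nilpotent

Close a legal path into a cycle $S\to v_1\to\dots\to v_n\to T\to S$. Let $\Gamma$ be its set of vertices, and let $F$ be the corresponding set of covers (4.1).

For large $N$, choose an order-reversing function $\phi:\Pi\to\mathbb Z$ with the following properties:

- $\phi(S^*)=1$, and $2\le\phi\le N-2$ elsewhere;
- $\phi$ is constant on a cover exactly when that cover lies in $F$.

To construct it, let $\phi$ drop by $2$ at each cover of the underlying chains that is not in $F$. By legality, there is then room for an intermediate value at each bypass element.

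Obtain $\psi$ from $\phi$ by subtracting $1$ at $v'$ and adding $1$ at $v''$, for every $v\in\Gamma$. Then $\psi$ is also order-reversing. Let $\mu$ and $\nu$ be the multichains of degree $N$, plain at every block, with $\phi_\mu=\phi$ and $\phi_\nu=\psi$. Both are divisible by $x_{\hat1}$.

**Claim 1: $x_{\hat1}\mu\sim x_{\hat1}\nu$.** In $x_{\hat1}\mu$ the count of $S^*$ is $2$. Make the following transfers of one unit:

1. from $S^*$ to $S''$;
2. from $v'$ to $v''$, successively for $v=T,v_n,\dots,v_1$;
3. from $S'$ to $S^*$.

By (4.1), every intermediate function is order-reversing. All values lie strictly between $0$ and $N+1$. So Lemma 3.1 applies at each step.

**Claim 2: $\mu\not\sim\nu$.** Let $c$ be the span of $\Pi\setminus\{S^*\}$, so that $[\hat0,c]=L(\Pi\setminus\{S^*\})$. In this smaller poset, $\Gamma$ and $F$ satisfy the hypothesis of Lemma 3.2. Indeed, the incoming arc at $v$ serves for the ordering $(v',v'')$, and the outgoing arc serves for $(v'',v')$. Let $W\subseteq[\hat0,c]$ be the resulting set.

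For a monomial $\rho$, let $\rho\wedge c$ be obtained by intersecting every member with $c$. Call $\rho$ *good* if exactly one of its members is not contained in $c$, and $\rho\wedge c$ is supported in $W$. The monomial $\mu$ is good. Consider a move between $\{a,b\}$ and $\{a\wedge b,a\vee b\}$, applied in either direction to a good $\rho$.

If $b\le c$, then $(a\vee b)\wedge c=(a\wedge c)\vee b$ by modularity. So the move induces a move, or the identity, on $\rho\wedge c$, and the result is again good. The case $a\le c$ is the same.

Suppose that neither $a$ nor $b$ is contained in $c$. Then the two members of $\rho$ involved must be $a\wedge b$ and $a\vee b$, with $a\wedge b\le c$. Put
$$y_0=(a\wedge c)\vee(b\wedge c),\qquad y=(a\vee b)\wedge c\in W .$$
Counting dimensions, $y_0$ has codimension one in $y$. The two subspaces agree outside the block of $S$. If $S'\in y$, then $s'\in y$, so $s'\in y_0$ and hence $S'\in y_0$. The same argument applies to $S''$, using $T''$. Since $y$ is plain at $S$, we get $y=y_0$, a contradiction.

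Thus $\mu\sim\nu$ would imply $\mu\wedge c\sim\nu\wedge c$. This contradicts Lemma 3.2 and proves Claim 2.

So $\mu-\nu$ is nonzero in $K[L]$, is divisible by $x_{\hat1}$, and is killed by $x_{\hat1}$. Its square is therefore zero.

### 4.4. A nilpotent gives a legal path

Suppose that $I_L$ is not radical. By Lemma 2.1, there are monomials with $\mu^r\sim\nu^r$ and $\mu\not\sim\nu$. Let $u$ and $w$ be the meet and join of the members of $\mu$. All moves stay in $[u,w]$, so we may work in any interval containing $[u,w]$.

**The elements $u$ and $w$ are plain at $S$ and $T$.** Suppose that $u$ is not plain at one of these blocks. Choose a vector $z\in u$ in the span of that block whose support has at least two elements. Everything below this support lies in $u$. Factor it out, which deletes an order ideal from $\Pi$. The support of $z$ now consists of minimal elements, and we factor out $z$ too. The resulting upper interval is again of the form $L(\Pi')$:

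- if the support contains $S^*$, then $\Pi'$ is obtained by deleting $S^*$;
- otherwise $z=S'+S''$ or $z=T'+T''$, and $\Pi'$ is obtained by identifying these two minimal elements.

There is a dual operation when $w$ is not plain.

By (4.2), whenever $S'$ and $S''$ are identified, one of $T',T''$ has been deleted. Likewise, whenever $T'$ and $T''$ are identified, one of $S',S''$ has been deleted. In the case of an identification, we may therefore merge what remains of $\{S''<T''\}$ into $X$, and the poset stays admissible.

After the first operation of either kind, all blocks have at most two elements. Repeat the operations until $u$ and $w$ are plain at both blocks; this terminates because the poset shrinks. We then contradict Proposition 3.3(3).

**Extracting the path.** Hence Proposition 3.3 applies to $\Pi$ itself, and its cycle passes through the block of $S$.

In the covers (4.1), an element of this block is always the lower element. By Proposition 3.3(2), the cycle therefore enters the block at an element with $\delta>0$ and leaves from an element with $\delta<0$. So $\delta(S')$ and $\delta(S'')$ have opposite signs. By Proposition 3.3(1), the same holds for $\delta(v')$ and $\delta(v'')$ at every other vertex of the cycle.

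It follows that $\delta(v')$ has the same sign at all vertices of the cycle. By (4.1), the cycle traverses all its arcs forwards if this sign is negative, and all backwards if it is positive. We obtain a simple directed cycle through $S$, and hence a simple path from $s$ to $t$.

Suppose that this path keeps its colour at a crossing. Let $h<g<k$ be the corresponding bypass. Then $\phi_\mu(h)=\phi_\mu(g)=\phi_\mu(k)$ and $\delta(g)=0$. Since $\phi_\nu$ is order-reversing, $\delta(h)\ge0\ge\delta(k)$. But $\delta(h)$ and $\delta(k)$ are nonzero and have the same sign. This contradiction shows that the path is legal, and proves Theorem A(1).

**Degrees.** Both $\phi_\mu$ and $\phi_\nu$ are order-reversing, take values in $[0,\deg\mu]$, and agree at all spacers. They differ somewhere on each maximal red path met by the cycle. So $\deg\mu$ is at least the number of these red paths, which is at least the number of variables of the formula.

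By Lemma 2.1, a satisfiable formula with $d$ variables gives a non-reduced ring with no nonzero nilpotent in degree less than $d$. This proves Theorem A(2). ∎

## 5. Proof of Theorem B

The assertions are unaffected by field extension, so assume that $K$ is algebraically closed. Consider the following three lattices, each a five-element diamond $M_3$ with a chain attached:
$$A:\ p<a,b,\ell<m<u,$$
$$N_1:\ o<c_1,c_2,c_3<q<q'<q'',\qquad N_2:\ o'<o<c_1,c_2,c_3<q .$$
Put
$$L_i=\{(\xi,t)\in A\times N_i:\ \xi\ge\ell\ \text{ or }\ t\le o\}.$$
This is the union of a principal filter and a principal ideal, so it is a sublattice and hence modular. It has $21+3$ elements for $i=1$ and $18+6$ for $i=2$.

View the variables $x_{\xi,t}$ as a partial matrix. Every $2$-minor whose four entries are present lies in $I_{L_i}$, because its two diagonals have the same meet and join.

The variety $V(I_{M_3})$ is given by $c_1c_2=c_1c_3=c_2c_3=oq$. It is the union of the surface $c_1=c_2=c_3$, $c_1^2=oq$, and the six coordinate planes indexed by the covers of $M_3$. In particular it is a two-dimensional complete intersection.

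### 5.1. A non-reduced Gorenstein ring

Use lattice elements as names of variables, and put
$$C=K[N_1][p,a,b,\ell,m,u]\big/(a\ell-pm,\ b\ell-pm,\ ab-pmo).$$
Give $\ell,m,u$ weight $1$, the elements of $N_1$ weight $-1$, and $p,a,b$ weight $0$. Subscripts on rings and modules will denote weights.

Send $x_{\xi,t}$ to $\xi t$ for $\xi\ge\ell$, and $x_{\xi,o}$ to $\xi$ for $\xi=p,a,b$. This presents the weight-zero part of the ambient polynomial ring by the $2$-minors of a $3\times7$ matrix. The remaining join-meet relations become
$$\xi\xi'(c_ic_j-oq),\qquad t(a\ell-pm),\qquad t(b\ell-pm),\qquad ab-pmo,$$
where $\xi,\xi'\ge\ell$, $i\neq j$ and $t\in N_1$. These generate the weight-zero part of the defining ideal of $C$. Hence $K[L_1]=C_0$.

**A nilpotent.** Let $F=pm^2q(c_1-c_2)\in C_0$. In $C$ we have
$$(pm)^2=ab\ell^2=pmo\ell^2,\qquad oq(c_1-c_2)=c_2c_3c_1-c_1c_3c_2=0 .$$
So $F^2=0$. On the other hand, there is a homomorphism $C\to K[\varepsilon]/(\varepsilon^2)$ sending $p,a,b$ to $\varepsilon$, sending $\ell,m,c_1,q$ to $1$, and sending the other variables to $0$. It sends $F$ to $\varepsilon$, so $F\ne0$.

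**Dimension.** The ring $K[N_1]$ is a complete intersection of three quadrics, of dimension $4$. For each value of $o$, the three equations defining $C$ cut out a surface in the variables $p,a,b,\ell,m$. Indeed, for $o\ne0$ they define a rescaled $V(I_{M_3})$, and for $o=0$ they force $ab=a\ell=b\ell=pm=0$ on points. So $C$ is a complete intersection of dimension $7$.

The map $\operatorname{Spec}C\to\operatorname{Spec}C_0$ is surjective and constant on $\mathbb G_m$-orbits. The fixed locus has dimension at most $3$. Hence $\dim C_0\le6$.

**The Gorenstein property.** Choose a linear system of parameters $\theta_1,\dots,\theta_4$ for $K[N_1]$. Then $K[N_1]$ is free over $K[\theta]$, with a basis in degrees $0,\dots,3$. Put
$$P=K[p,a,b,\ell,m,u,\theta_1,\dots,\theta_4].$$
The ring $P_0$ is a polynomial ring in three variables over the Segre ring of $\mathbb P^2\times\mathbb P^3$, so it has dimension $9$. We use three standard facts on Segre products ([GW, Chapter 4], [BV, Chapter 9]):

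- $P_j$ is a maximal Cohen–Macaulay $P_0$-module for $-2\le j\le3$;
- $P_1$ is the canonical module of $P_0$;
- $\operatorname{Hom}_{P_0}(P_i,P_j)=P_{j-i}$.

The three equations defining $C$ have weights $1,1,0$. Their Koszul complex is thus a $P$-free resolution of $C$ of length $3$, with generators of weights between $-3$ and $2$. Its weight-zero part resolves $C_0$ by direct sums of modules $P_j$ with $-2\le j\le3$. Therefore $\operatorname{depth}C_0\ge6$, and $C_0$ is Cohen–Macaulay of dimension $6$.

Dualizing this resolution gives
$$\omega_{C_0}=\operatorname{Ext}^3_{P_0}(C_0,P_1)=\operatorname{Ext}^3_P(C,P)_1 .$$
The module $\operatorname{Ext}^3_P(C,P)$ is free of rank one over $C$, with a generator of weight $3-(1+1+0)=1$. So $\omega_{C_0}\cong C_0$. This proves Theorem B(1).

### 5.2. An equidimensional ring with an embedded prime

**A parametrization.** Take scalars named by the elements of $A$ and $N_2$, and a further scalar $s$, in any $K$-algebra. Suppose that
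$$a\ell=b\ell=pm,\qquad ab=spm,\qquad c_ic_j=soq\quad(i\ne j). \tag{5.1}$$
Then
$$x_{\xi,t}=s^{[\xi\ge\ell]+[t\le o]-1}\,\xi t \tag{5.2}$$
is a zero of $I_{L_2}$. Indeed, passing from a pair to its meet and join raises the total exponent of $s$ by one if the first coordinates are $a$ and $b$, and by one if the second coordinates are distinct $c_i$. There is no other change in the exponent.

Conversely, every $K$-point has this form. Consider its submatrix with $\xi\ge\ell$ and $t\le o$.

If this submatrix has a nonzero entry, take $s=1$ and factor the partial matrix using the row and column of that entry. The row and column are sublattices isomorphic to $N_2$ and $A$, so (5.1) holds.

Otherwise take $s=0$. The other two submatrices have rank at most one. Factor them with $(o',o)\ne0$ and $(\ell,m,u)\ne0$, taking $\ell=m=0$ if the rows $\ell,m,u$ vanish. The join-meet relations again give (5.1).

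**Condition (b).** For $s=1$, the solutions of (5.1) form $V(I_A)\times V(I_{N_2})$. Each irreducible component has dimension $6$, and $u,o'$ are free coordinates on it. Where $uo'\ne0$, the matrix determines the two vectors up to reciprocal scalars. So each component has a five-dimensional image.

For $s=0$, the solutions form $18$ coordinate subspaces. In each of them the free coordinates are $u,o',o,q$, one of $a,b,\ell$, one of $p,m$, and one $c_i$.

- If one of $p,a,b$ is free, the image consists of two independent matrices of rank at most one, of sizes $2\times2$ and $1\times2$. It has dimension $5$.
- Otherwise the image consists of the matrices of rank at most one on $\{\ell,m,u\}\times\{c_i,q\}$. These already occur for $s=1$.

So $V(I_{L_2})$ is a finite union of irreducible sets of dimension $5$. This proves (b), and shows that $\kappa(L_2)=4$.

**Condition (c).** Let $D$ be a closed distributive sublattice. Its indicator vector is a point of $V(I_{L_2})$, and no row or column of $D$ contains a diamond. By the description above, this point lies in one of the five-dimensional sets whose general point has support $D'$ inside a product of two chains.

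The set $D'\supseteq D$ is closed and distributive. The points supported in $D'$ form the variety $V(I_{D'})$, which has dimension $1+\operatorname{rank}D'$. So $\operatorname{rank}D'=4$. Thus every maximal closed distributive sublattice has rank $\kappa(L_2)$.

**The embedded prime.** Let $R=K[L_2]$, let $W$ be the interval $\{\ell,m,u\}\times\{c_1,q\}$, and put $\mathfrak p=(x_y:y\notin W)$. Then $R/\mathfrak p=K[W]$ is a domain of dimension $4$. So $\mathfrak p$ is a non-minimal prime.

Work in $R_{\mathfrak p}$. In each row $\xi\ge\ell$, the entries in columns $c_1$ and $q$ are units. The diamond relations
$$c_1(c_2-c_3)=0,\qquad c_2(c_1-c_3)=0,\qquad oq=c_1c_2$$
in that row give $x_{\xi,c_2}=x_{\xi,c_3}=x_{\xi,o}=0$.

For $t\le o$ we also have $x_{a,t}=x_{b,t}=\lambda x_{p,t}$, where $\lambda=x_{m,q}/x_{\ell,q}$ is a unit. Put $\eta=x_{p,o}$. For $\xi\ge\ell$ and $t\le o$,
$$\eta\,x_{\xi,o'}=x_{p,o'}x_{\xi,o}=0,\qquad\lambda^2\eta\,x_{p,t}=x_{a,o}x_{b,t}=x_{p,t}x_{m,o}=0 .$$
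So $\mathfrak p\eta=0$ in $R_{\mathfrak p}$.

It remains to see that $\eta\ne0$ in $R_{\mathfrak p}$. Apply (5.2) over $K(\ell,m,u,c_1,q)[\varepsilon]/(\varepsilon^2)$, with
$$s=o'=c_2=c_3=0,\qquad o=1,\qquad p=\varepsilon\ell,\qquad a=b=\varepsilon m .$$
Modulo $\varepsilon$, this homomorphism has kernel $\mathfrak p$, so it extends to $R_{\mathfrak p}$. It sends $\eta$ to $\varepsilon\ell\ne0$. Hence $\mathfrak p$ is an embedded prime. ∎

## 6. Proof of Theorem C

**Grids with diamonds.** Let $G\subseteq\{1,\dots,m\}\times\{1,\dots,n\}$. Form the planar lattice $L_G$ from the grid $\{0,\dots,m\}\times\{0,\dots,n\}$ by adding an element $z_{ij}$ with $(i-1,j-1)\lessdot z_{ij}\lessdot(i,j)$, for each $(i,j)\in G$. Put
$$z_{ij}^+=(i,j-1),\qquad z_{ij}^-=(i-1,j),$$
and put $a^\pm=a$ for grid points.

We claim that every incomparable pair can be ordered as $(a,b)$ so that
$$a\wedge b=a^+\wedge b^-,\qquad a\vee b=a^+\vee b^- . \tag{6.1}$$
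Let $(i_*,j_*)\le a\le(i^*,j^*)$ and $(k_*,l_*)\le b\le(k^*,l^*)$ be the nearest grid points. Incomparability says that
$$(i^*>k_*\ \text{ or }\ j^*>l_*)\qquad\text{and}\qquad(k^*>i_*\ \text{ or }\ l^*>j_*).$$
If $i^*>k_*$ and $k^*>i_*$, then $a$ and $b$ are added elements in the same column and different rows. The analogous statement holds for the second coordinate. So in all cases, after possibly exchanging $a$ and $b$, we have $i^*>k_*$ and $l^*>j_*$. Then $a\wedge b=(k_*,j_*)$ and $a\vee b=(i^*,l^*)$, which is (6.1).

Since $a$, $a^+$ and $a^-$ have the same rank, (6.1) shows that the rank function is modular. Hence $L_G$ is a modular lattice.

**An open chart.** Invert $x_{\hat0}x_{\hat1}=x_{(m,0)}x_{(0,n)}$. For $z=z_{ij}$, the elements $z$ and $z^+$ have the same meet and join with $(0,n)$. Likewise $z$ and $z^-$ have the same meet and join with $(m,0)$. So on this chart
$$x_z=x_{z^+}=x_{z^-}.$$
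By (6.1), these equations and the $2$-minors of the grid imply all the other relations.

Write $x_{(i,j)}=x_{\hat0}s_it_j$, with $s_0=t_0=1$. If $G$ avoids the first and last rows and columns, the chart is the product of $\mathbb G_m^3$ with the scheme
$$s_it_{j-1}=s_{i-1}t_j\qquad((i,j)\in G)$$
in the variables $s_1,\dots,s_{m-1},t_1,\dots,t_{n-1}$.

**Encoding binomials.** Take $n=4d+1$. For $1\le j\le d$, invert $t_{4j-3}$ and $t_{4j}$, and put
$$y_j=t_{4j-2}/t_{4j-3},\qquad\tilde y_j=t_{4j-1}/t_{4j}.$$
The cell $(i,4j-2)$ imposes $s_i=y_js_{i-1}$. The cell $(i,4j)$ imposes $s_{i-1}=\tilde y_js_i$.

Given exponents $(\mathbf u,\mathbf v)$, reserve a run of variables $s_k,\dots,s_l$ with $l-k=|\mathbf u|+|\mathbf v|$, and invert $s_k$ and $s_l$. Use cells of the first kind on the first $|\mathbf u|$ steps, according to the factors of $y^{\mathbf u}$. Use cells of the second kind on the remaining steps, according to the factors of $\tilde y^{\mathbf v}$. Eliminating the interior variables leaves the single equation
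$$s_ky^{\mathbf u}=s_l\tilde y^{\mathbf v}.$$

Using disjoint runs, impose $y^{\mathbf u_i}=\tilde\lambda_i\tilde y^{\mathbf v_i}$ for all $i$ and $y_j=\gamma_j\tilde y_j$ for all $j$. Here the $\tilde\lambda_i$ and $\gamma_j$ are independent invertible coordinates. Eliminate $\tilde y$ and put $\lambda_i=\tilde\lambda_i\gamma^{-\mathbf v_i}$. The resulting open subscheme is $\mathcal Y$ times a torus.

**The two special cases.** For a monomial ideal with generators $y^{\mathbf u_i}$, take $\mathbf v_i=\mathbf u_i$ and restrict to the open set where all $\lambda_i\ne1$.

For an affine toric variety, let the vectors $\mathbf u_i-\mathbf v_i$ be a basis of its group of relations. This group is saturated in $\mathbb Z^d$, so rescaling the $y_j$ by Laurent monomials in $\lambda$ removes $\lambda$ from the equations. On our chart, the toric component is the closure of the locus where all $y_j\ne0$. It is therefore the given toric variety times a torus. ∎
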